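\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\title{Counting the states that observers see:\\ exact traces from a flavour-symmetric path integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reflection positivity of the gravitational path integral bounds Hilbert space traces in each $\alpha$-sector from above. We determine these traces exactly when the theory has worldlines with arbitrarily many flavours and a unitary or orthogonal flavour symmetry. We use no genus expansion, Gaussian ansatz or continuity axiom. The deficit in the bound is the squared distance to the sources that fall into two pieces when only worldlines are severed. When just $d$ flavours are used to prepare states, we obtain a sharp lower bound, which for spatial boundaries involves the plateau of the spectral form factor. In closed universes, the Hilbert space of an observer with a $d$-dimensional external clone has dimension exactly $\min(d,D)$, where $D$ is the dimension for an observer with a prescribed worldline. If the path integral with a circular observer worldline can be defined at all, its consistent values are precisely $D, D+1, D+2,\ldots$, and the excess counts decoupled states.
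\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A gravitational path integral that sums over topologies behaves like an average over factorizing theories, called $\alpha$-sectors, each of which has a single closed universe state \cite{MM,UWZ}. Two prescriptions for including an observer restore a larger Hilbert space. Abdalla, Antonini, Iliesiu and Levine \cite{AAIL} require the observer's worldline to run from the bra to the ket. Harlow, Usatyuk and Zhao \cite{HUZ} instead entangle the observer with an external clone.

Chen \cite{Chen} placed both prescriptions, together with spatial boundaries, in one framework. A cut $C$ through the sources of the path integral has a Hilbert space $\Hil_C^\alpha$ in each sector, and a source $A$ with two open sides acts on it as an operator $O(A)$. The main result of that paper is the bound
\begin{equation}
 \Tr_{\Hil_C^\alpha} O(A)^2\le Z_\alpha(\tr A^2)
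 \label{eq:chen}
\end{equation}
for real $A$, where the right side is the path integral with two copies of $A$ glued into a ring. The bound can be far from saturated. Even so, combining it with estimates of typical eigenvalues roughly reproduces the dimensions reported in refs.~\cite{AAIL,HUZ}. Ref.~\cite{Chen} left open how two-observer Hilbert spaces decompose, how to define a path integral with a circular observer worldline, and in what sense the path integral is a random code.

For sources that are manifolds, the origin of the deficit in \eqref{eq:chen} is now understood. Building on refs.~\cite{CDMW,MZ}, McNamara and Wang \cite{MW} showed that a factorizing, reflection-positive partition function comes from a unique unitary quantum field theory. The states prepared by sources are the invariants of a compact group. This group is an output of the reconstruction and need not be visible in the bulk, so one must still find out whether the deficit vanishes in a given theory. Bulk arguments that it does have been given in Jackiw-Teitelboim (JT) gravity with matter \cite{BILY} and in general relativity with heavy shells \cite{BCHKK,BY}. Following ref.~\cite{PSSY}, they use a large family of states whose overlaps are known from wormhole geometries.

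In this paper, we show that the symmetry of such a family is enough to determine the trace, with no knowledge of the overlaps. We work in the framework of ref.~\cite{Chen} and keep its assumption that $\alpha$-sectors exist. Our additional input is a species of worldline with flavours $\sigma=1,2,\ldots$, on which the path integral has a unitary or orthogonal symmetry. All of the following statements hold exactly in almost every sector.

First, for any cut and any $A$ that carries no flavour labels,
\begin{equation}
 \Tr_{\Hil_C^\alpha} O(A)^\dagger O(A)=Z_\alpha(A|A)-\inf_X Z_\alpha(A-X|A-X)\;.
 \label{eq:intro1}
\end{equation}
Here $(A|A)=\tr A^\dagger A$, and $X$ runs over flavourless sources whose two sides are joined only by prescribed worldlines. On the cut $\Delta$ of a worldline we evaluate the last term explicitly. It is nonzero in an example that no operator on any Hilbert space can represent, so the formula also covers theories beyond the reach of a reconstruction theorem.

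Second, suppose that only $d$ flavours may be used to prepare states. Under a nondegeneracy condition, which is automatic on the cut $\Delta$, an eigenvalue of multiplicity $m$ keeps multiplicity at least $\min(d,m)$. For a spatial boundary with $d$ flavours of branes, this gives
\begin{equation}
 Z_\alpha(\beta)-\frac{\mathcal P_\alpha(\beta)-Z_\alpha(\beta)}{4d-2}\;\le\;\Tr e^{-\beta H}\;\le\;Z_\alpha(\beta)\;,
 \label{eq:intro2}
\end{equation}
where $\mathcal P_\alpha$ is the plateau of the spectral form factor.

Third, the Hilbert spaces $\Hil_\Delta^\alpha$ and $\tilde\Hil_d^\alpha$ of the two observer prescriptions are related by a Gaussian random matrix, and
\begin{equation}
 \dim\tilde\Hil_d^\alpha=\min(d,\dim\Hil_\Delta^\alpha)\;,\qquad
 Z_\alpha(\bigcirc)=\dim\Hil_\Delta^\alpha+n_\alpha\;,\quad n_\alpha\in\mathbb Z_{\ge0}\;.
 \label{eq:intro3}
\end{equation}
The second equation applies whenever the circular worldline $\bigcirc$ can be given a finite value, and then $n_\alpha=0$ is always a consistent choice.

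Several ingredients come from earlier work. It has been noted that the rule of ref.~\cite{AAIL} follows from that of ref.~\cite{HUZ} at infinite observer entropy \cite{EGH}, and ref.~\cite{JRS} describes the former by a Gaussian matrix in JT gravity. We will make the limit precise inside each $\alpha$-sector. The emergence of Gaussian variables from rotation invariance is the theme of the theory of rotatable arrays \cite{OV,Kallenberg}, and our section~\ref{sec:wick} is a result of that type. We also reuse a norm inequality from ref.~\cite{CDMW} and a standard antisymmetrization argument for integrality. We derive the versions that we need.

The paper proceeds as follows. Section~\ref{sec:flavour} gives examples, states our assumptions, and constructs prescribed worldlines in each sector. Section~\ref{sec:trace} derives the trace formula and the lower bound. Section~\ref{sec:observers} counts the states of observers. Section~\ref{sec:discussion} applies the results to spatial boundaries and to a topological model, and lists what remains open.

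\section{Flavoured sources and prescribed worldlines}
\label{sec:flavour}

We begin with a path integral that has no special rule for observers. After some examples in section~\ref{sec:examples} and the general definitions in section~\ref{sec:setup}, we show that flavour symmetry supplies such a rule.

\subsection{Examples of flavour-symmetric path integrals}
\label{sec:examples}

The guiding example is gravity with probe matter. Operators inserted on the boundary create worldlines, and the bulk sum joins insertions of equal flavour. End-of-the-world branes with flavour labels are of the same kind.

In the topological model of refs.~\cite{UWZ,HUZ}, the sources are circles with insertions. A surface has weight $e^{S_0\chi}$, and one sums over flavour-preserving pairings of the insertions within each connected component. A component with $b$ boundaries then has total weight $\lambda e^{-bS_0}$, where $\lambda=e^{2S_0}/(1-e^{-2S_0})$. Let $N$ be a Poisson variable of mean $\lambda$, as in ref.~\cite{MM}, and let $g_{i\sigma}$ be independent standard real Gaussians. The variables
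\begin{equation}
 Z_\alpha(\text{circle with flavours }\sigma_1,\ldots,\sigma_p)=e^{-S_0}\sum_{i=1}^N g_{i\sigma_1}\cdots g_{i\sigma_p}
 \label{eq:topological}
\end{equation}
have joint cumulants equal to $\lambda e^{-bS_0}$ times a Gaussian moment. These are the connected amplitudes, so $\alpha=(N,g)$ labels the sectors.

Two simpler examples will test our results. In both, the sources are generated by one circle $M[\sigma,\tau]=M[\tau,\sigma]^*$ with two insertions, and the path integral is defined as an ensemble average. In the \emph{Wishart model}, $Z_\alpha(M[\sigma,\tau])=g_\sigma^\dagger g_\tau$ for independent standard complex Gaussian vectors $g_\sigma\in\mathbb C^m$. In the \emph{GUE model}, the $Z_\alpha(M[\sigma,\tau])$ are the entries of an infinite Hermitian Gaussian matrix with unit variance.

\subsection{The framework and our assumptions}
\label{sec:setup}

In the framework of ref.~\cite{Chen}, complete sources form a commutative $*$-algebra $\J$ with product $\sqcup$ and unit $\varnothing$. Each cut $C$ has a $\J$-module $\J_C$ of partial sources, and $\J$ belongs to the trivial cut. Partial sources can be tensored and conjugated, and components of their cuts can be swapped or glued, following the rules for tensor indices. Gluing $(J')^*$ to $J$ gives $(J'|J)\in\J$. A \emph{path integral} is a linear map $\zeta:\J\to\mathbb C$ with
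\begin{equation}
 \zeta(\varnothing)=1\;,\qquad \zeta(J^*)=\zeta(J)^*\;,\qquad \zeta(J|J)\ge0\quad\text{on every cut}\;.
\end{equation}
It \emph{factorizes} if it is multiplicative under $\sqcup$.

A \emph{template} is a complete or partial source with finitely many insertions whose flavours are left blank. We take countably many templates. The operations above send them to linear combinations of templates and carry the insertions along. Filling the blanks with flavours $\sigma\in\mathbb N$ and taking linear combinations gives the \emph{ordinary} sources.

We treat two cases together. For oriented worldlines, $G_n=U(n)$ acts on the first $n$ flavours. Insertions are then fundamental or antifundamental, $*$ exchanges the two kinds, and two insertions are \emph{compatible} if they are of opposite kinds. For unoriented worldlines, $G_n=O(n)$ and any two insertions are compatible. With $G=\bigcup_nG_n$, we assume the following for ordinary sources.
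\begin{enumerate}
\item[(A1)] The path integral is flavour symmetric: $\zeta(uJ)=\zeta(J)$ for all $u\in G$.
\item[(A2)] There is a $G$-invariant probability measure on factorizing path integrals $Z_\alpha$ such that $\zeta(J)=\E\,Z_\alpha(J)$.
\end{enumerate}
Assumption (A2) is the existence of $\alpha$-sectors.\footnote{Ref.~\cite{Chen} obtains the measure from self-adjoint extensions that are assumed to be unique, in which case it inherits the symmetry (A1). The existence of an ensemble is a stronger condition than positivity of the inner product \cite{DILY}.} As usual, $\Hil_C^\alpha$ is the completion of $\J_C$, modulo null vectors, under $\ip{J'}{J}=Z_\alpha(J'|J)$. Statements about $\alpha$ will hold outside a set of measure zero. By countability and linearity, one such set serves for all sources.

\subsection{Prescribed worldlines in each $\alpha$-sector}
\label{sec:prescribed}

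We now enlarge the set of sources. Each insertion of a template may be given a flavour, or be joined to a compatible insertion by a \emph{prescribed worldline}, or carry a half worldline that ends on a new cut $\Delta$ or $\Delta^*$, according to its kind. In the unoriented case $\Delta^*=\Delta$. Gluing two half worldlines makes a prescribed worldline. We call these objects \emph{basic} sources, and from now on $\J_C$ denotes their span. A source is \emph{flavourless} if none of its insertions has a flavour. We write $J[\sigma]$ for the result of replacing a half worldline of $J$ by the flavour $\sigma$.

To extend $\zeta$, we give the two ends of each prescribed worldline a flavour that appears nowhere else. In a bulk sum this forces the two ends to be connected, which is the rule of ref.~\cite{AAIL}. By (A1), the choice of flavours is immaterial and the extension is $G$-invariant.

Let $J_n$ be obtained from $J$ by averaging the flavour of each prescribed worldline independently over $1,\ldots,n$. For a complete basic source, $\zeta(J_n)\to\zeta(J)$. Indeed, the terms in the average take finitely many values by permutation symmetry, and all but a fraction $O(1/n)$ of them equal $\zeta(J)$. If $J$ has $r$ half worldlines, then
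\begin{equation}
 (J|J)_n=n^{-r}\sum_{\sigma_1,\ldots,\sigma_r\le n}\big(J_n[\sigma_1,\ldots,\sigma_r]\,\big|\,J_n[\sigma_1,\ldots,\sigma_r]\big)\;.
 \label{eq:clonelimit}
\end{equation}
The right side is a sum of squares of ordinary sources, so the extended $\zeta$ is reflection positive. It is also the gluing rule for $r$ observers with $n$-dimensional clones.

The following estimate will be used repeatedly. Take a basic partial source $J$, any subset of its prescribed worldlines, and any set of $n$ flavours. Let $J'$ be the result of averaging those worldlines over those flavours. Then
\begin{equation}
 \zeta(J-J'|J-J')\le c_J/n
 \label{eq:estimate}
\end{equation}
for a constant $c_J$. To see this, expand the left side into four averages with signs $+,-,-,+$. Their terms again take finitely many values. A term equals $\zeta(J|J)$ unless two assigned flavours coincide or an assigned flavour already appears in $J$, and this happens in a fraction $O(1/n)$ of the terms.

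For complete $J$, it follows that the $L^2$ norm of $Z_\alpha(J_{2n})-Z_\alpha(J_n)$ is $O(n^{-1/2})$. This is summable over powers of two, so
\begin{equation}
 Z_\alpha(J):=\lim_{j\to\infty}Z_\alpha(J_{2^j})
 \label{eq:limit}
\end{equation}
exists almost surely and in $L^2$, with mean $\zeta(J)$. The limit factorizes because $(J\sqcup J')_n=J_n\sqcup J'_n$, and it is reflection positive by \eqref{eq:clonelimit}. It is covariant under $G$ because $(uJ)_n=u(J_n)$ for large $n$. Thus every sector of the ordinary theory defines a sector with prescribed worldlines.

The left side of \eqref{eq:estimate} can now be read as $\E\nrm{J-J'}^2$. Summing over $n=2^j$ shows that, along any fixed sequence of flavour sets of these sizes,
\begin{equation}
 J'\longrightarrow J\quad\text{in }\Hil_C^\alpha\;.
 \label{eq:stateconv}
\end{equation}
In particular, the new sources add no states to the Hilbert space of an ordinary cut.

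Conversely, (A1) places no restriction on the flavourless theory. Take any path integral $\zeta_0$ with countably many generating sources and single out any cut, which we call $\Delta$. Treat components $\Delta$ and $\Delta^*$ of cuts as oriented insertions, and define $\zeta$ by summing $\zeta_0$ over all gluings of insertions in pairs of equal flavour. This $\zeta$ satisfies (A1), and its prescribed worldlines reproduce the original gluing. To check positivity, let $w$ sum over the gluings of a single pair. Let $Y_{p,q}$ be the part of $e^wJ$ with $p$ and $q$ insertions of the two kinds, viewed as a vector in the Hilbert space of $\zeta_0$ tensored with the flavour spaces. Sorting the pairs in $(J|J)$ by whether they lie within one factor gives
\begin{equation}
 \zeta(J|J)=\sum_{p,q}\ \sum_{\pi\in S_p\times S_q}\ip{Y_{p,q}}{\pi Y_{p,q}}\ge0\;,
\end{equation}
since the sum over $\pi$ is a positive multiple of an orthogonal projector. If the sectors of $\zeta_0$ are finite-dimensional tensor networks, one obtains (A2) by contracting insertions with independent Gaussian vectors. In general, (A2) remains an assumption for this extension.

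\subsection{Wick's theorem from symmetry}
\label{sec:wick}

Let $S$ be a set of flavours with infinite complement, and let $\alpha_S$ denote the restriction of $Z_\alpha$ to sources whose flavours lie in $S$. For a basic source $J$, let $W_SJ$ be the sum over all ways of joining the insertions with flavours outside $S$ by prescribed worldlines, in compatible pairs of equal flavour. We will show that
\begin{equation}
 \E\big[Z_\alpha(J)\,\big|\,\alpha_S\big]=Z_\alpha(W_SJ)\;.
 \label{eq:wick}
\end{equation}

Let $f$ be a bounded measurable function of $\alpha_S$, and let the flavours of the insertions in question vary over $n$ values outside $S$. Rotations of these $n$ flavours preserve both $f$ and the measure. Hence $\E[fZ_\alpha(J)]$ is an invariant tensor of $G_n$. The first fundamental theorem of invariant theory \cite{GW} says that the invariant tensors of $U(n)$ and $O(n)$ are spanned by products $\delta_\pi$ of Kronecker deltas, one for each pairing $\pi$ of compatible indices. So
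\begin{equation}
 \E[fZ_\alpha(J)]=\sum_\pi c_\pi\,\delta_\pi\;.
\end{equation}
For large $n$, the coefficient $c_\pi$ is the value obtained when the pairs of $\pi$ have distinct flavours, so it does not depend on $n$. Now average both sides over a common flavour for each pair of $\pi$. The right side becomes $c_\pi+O(1/n)$. By \eqref{eq:estimate}, the left side tends to $\E[fZ_\alpha(J_\pi)]$, where $J_\pi$ has prescribed worldlines along $\pi$. Thus $\E[fZ_\alpha(J)]=\E[fZ_\alpha(W_SJ)]$, which is \eqref{eq:wick}.

For empty $S$ we write $\bar\alpha$ and $W$. The sectors form a Borel subset of $\mathbb C^{\mathbb N}$, so regular conditional probabilities exist. We may therefore fix $\alpha_S$ and use \eqref{eq:wick} for all sources at once.

\section{An exact trace formula and a lower bound}
\label{sec:trace}

We first express the bound \eqref{eq:chen} as a statement about an orthogonal projection. Section~\ref{sec:formula} identifies this projection, and section~\ref{sec:finite} asks how much of it is seen by $d$ flavours.

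\subsection{Operators and severable sources}
\label{sec:operators}

For $T\in\J_{C\otimes C'^*}$ and $T'\in\J_{C'\otimes C''^*}$, we write $TT'$ for their gluing across $C'$. We write $T^\dagger$ for $T^*$ with its two sides swapped, and $\tr A$ for the gluing of the two sides of $A\in\J_{C\otimes C^*}$. We call $A$ \emph{real} if $A^\dagger=A$.

The number $\nrm{TT^\dagger}^2=\nrm{T^\dagger T}^2$ is the overlap of $T\otimes T$ with the same source after its two $C$ components are swapped. Swaps are unitary, so this number is at most $\nrm T^4$. As in ref.~\cite{CDMW}, it follows that
\begin{equation}
 \nrm{TT'}^2=\ip{T^\dagger T}{T'T'^\dagger}\le\nrm T^2\nrm{T'}^2\;.
 \label{eq:submult}
\end{equation}
Gluing therefore extends continuously to the Hilbert spaces. In particular, $L(A):T\mapsto AT$ is a bounded operator with adjoint $L(A^\dagger)$.

Because $Z_\alpha$ factorizes, $\Hil_C^\alpha\otimes\Hil_{C'^*}^\alpha$ embeds isometrically in $\Hil_{C\otimes C'^*}^\alpha$. We call it the \emph{product subspace} and denote its projector by $\Pi$. It is the space of Hilbert-Schmidt operators from $\Hil_{C'}^\alpha$ to $\Hil_C^\alpha$. The identity $\ip{J}{TJ'}=\ip{J\otimes J'^*}{T}$ shows that $\Pi T$ is the gluing operator $O(T):J'\mapsto TJ'$. Consequently,
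\begin{equation}
 \Tr O(T')^\dagger O(T)=\ip{T'}{\Pi T}\;.
 \label{eq:projection}
\end{equation}
The map $O$ respects products and adjoints, and the bound \eqref{eq:chen} is the inequality $\nrm{\Pi A}\le\nrm A$.

We call a source \emph{severable} if it is a linear combination of sources $TT'$ in which the glued cut is a product of copies of $\Delta$ and $\Delta^*$, possibly empty. Averaging the flavours of the worldlines that cross this cut turns $TT'$ into a sum of tensor products. By \eqref{eq:stateconv},
\begin{equation}
 \Pi X=X\quad\text{for every severable }X\;.
 \label{eq:severable}
\end{equation}

\subsection{The trace formula}
\label{sec:formula}

Let $\mathcal S_C$ be the space of flavourless severable sources in $\J_{C\otimes C^*}$. We will show that every flavourless $A\in\J_{C\otimes C^*}$ satisfies
\begin{equation}
 \Tr_{\Hil_C^\alpha}O(A)^\dagger O(A)=Z_\alpha(A|A)-\delta_\alpha(A)\;,\qquad
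 \delta_\alpha(A)=\inf_{X\in\mathcal S_C}Z_\alpha(A-X|A-X)\;.
 \label{eq:main}
\end{equation}
The left side involves states of all flavours, while the right side involves only flavourless path integrals.

Fix $\bar\alpha$, which fixes all inner products of flavourless sources, and let $\E$ denote the conditional average. Choose $X_j\in\mathcal S_C$ such that $B_j=A-X_j$ converges to the component $B$ of $A$ orthogonal to $\mathcal S_C$. Then $\nrm B^2=\delta_\alpha(A)$, and $A-B$ lies in the product subspace by \eqref{eq:severable}. In view of \eqref{eq:projection}, it suffices to prove that $\Pi B=0$.

Let $Y=J\otimes J'^*$, where $J,J'\in\J_C$ are basic sources with any flavours. Set $f_j=\ip{Y}{B_j}$ and $f=\ip YB$. Since $\E\nrm Y^2$ is finite, $f_j\to f$ in $L^2$. The source $B_j$ is flavourless, so factorization and \eqref{eq:wick} give
\begin{equation}
 \E[f_k^*f_j]=\E\,Z_\alpha\big((Y|B_k)\sqcup Y\,\big|\,B_j\big)=\ip{X}{B_j}\;,\qquad X=W\big((Y|B_k)\sqcup Y\big)\;.
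\end{equation}
In every term of $X$, the piece $(Y|B_k)\sqcup J$ is attached to the piece $J'^*$ only by the worldlines that $W$ introduces. Hence $X\in\mathcal S_C$ and $\ip XB=0$. Sending $j\to\infty$ and then $k\to\infty$ gives $\E|f|^2=0$. The countably many sources $Y$ span a dense part of the product subspace, so $\Pi B=0$ almost surely. This proves \eqref{eq:main}.

On the cut $C=\Delta$, any product $A_1A_2$ of two-sided sources is severable. Applying \eqref{eq:projection} and \eqref{eq:severable} to $T'=(A_1A_2)^\dagger$ gives
\begin{equation}
 Z_\alpha(\tr A_1\cdots A_k)=\Tr_{\Hil_\Delta^\alpha}O(A_1)\cdots O(A_k)\qquad(k\ge3)\;.
 \label{eq:three}
\end{equation}
For real $A$, these power sums determine the nonzero eigenvalues of $O(A)$ and their multiplicities. They also give the deficit of a real flavourless $A$ in closed form. For any $R>\nrm A$,
\begin{equation}
 \delta_\alpha(A)=\lim_{k\to\infty}Z_\alpha\big(\tr A^2(1-A^2/R^2)^k\big)\;.
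\end{equation}
Indeed, by \eqref{eq:main} and \eqref{eq:three}, the expression under the limit is $\delta_\alpha(A)+\Tr O(A)^2(1-O(A)^2/R^2)^k$. The second term tends to zero by dominated convergence.

The same reasoning describes two observers. For $C'=\Delta$ or $\Delta^*$, and indeed for any $C'$, write
\begin{equation}
 \Hil_{\Delta\otimes C'}^\alpha=\big(\Hil_\Delta^\alpha\otimes\Hil_{C'}^\alpha\big)\oplus\mathcal N\;.
 \label{eq:twoobs}
\end{equation}
For $A\in\J_{\Delta\otimes\Delta^*}$, the range of $L(A^\dagger)$ lies in the first summand, so $L(A)$ annihilates $\mathcal N$. Thus there is a single factorizing sector, together with a remainder on which every such operator vanishes. The remainder is absent if the products $AT$ are dense. This is the role played by short cylinders and the continuity axiom in ref.~\cite{CDMW}.

Without such an axiom, the remainder can be present. In the GUE model, let $A$ be the circle with half worldlines on both insertions, and let $M^{(n)}$ be the leading $n\times n$ block of the random matrix. Since $\E\Tr (M^{(n)})^4=O(n^3)$,
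\begin{equation}
 Z_\alpha(\tr A^2)=\lim n^{-2}\Tr (M^{(n)})^2=1\;,\qquad Z_\alpha(\tr A^4)=\lim n^{-4}\Tr (M^{(n)})^4=0\;.
\end{equation}
By \eqref{eq:three}, $O(A)=0$, so $\delta_\alpha(A)=1$. No self-adjoint operator has these two traces. This deficit therefore cannot be attributed to charged or hidden states, and \eqref{eq:three} cannot be extended to $k=2$.

\subsection{A sharp lower bound with finitely many flavours}
\label{sec:finite}

Let $\Hil_{C,d}^\alpha\subset\Hil_C^\alpha$ be the closed span of the sources whose flavours are at most $d$, where $d\ge1$. Let $A\in\J_{C\otimes C^*}$ be real and flavourless, so that $O(A)$ preserves this subspace. For a nonzero eigenvalue $a$ of $O(A)$, denote the multiplicities in $\Hil_C^\alpha$ and $\Hil_{C,d}^\alpha$ by $m_a$ and $m_a^{(d)}$. They are finite because $O(A)$ is Hilbert-Schmidt.

Suppose there is a flavourless $e\in\J_{C\otimes\Delta^*}$ such that $O(K)$, with $K=ee^\dagger$, has no null vector in any of these eigenspaces. For $C=\Delta$ this always holds, with $e=A$. We will show that
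\begin{equation}
 \min(d,m_a)\le m_a^{(d)}\le m_a\;.
 \label{eq:mult}
\end{equation}

The upper bound is clear. For the lower bound, let $P_a$ project onto the eigenspace and set $v_\sigma=P_a\,e[\sigma]$. These vectors span the eigenspace. Indeed, if an eigenvector $v$ is orthogonal to all of them, then \eqref{eq:stateconv} gives
\begin{equation}
 \ip{v}{O(K)v}=\lim_{n=2^j\to\infty}\frac1n\sum_{\sigma\le n}\big|\ip{e[\sigma]}{v}\big|^2=0\;.
\end{equation}
As $O(K)=O(e)O(e)^\dagger$ is positive, our hypothesis forces $v=0$.

Next we show that the $v_\sigma$ are in general position.\footnote{To avoid labelling eigenvalues that depend on $\alpha$, run this argument with the spectral projector of each open interval that has rational endpoints and stays away from zero. Every $P_a$ is such a projector. The Gram matrix of the $v_\sigma$ is then a pointwise limit of $Z_\alpha(e[\sigma]\,|\,p(A)e[\tau])$ for fixed polynomials $p$, so it is measurable and covariant under $G$.} Fix $\alpha$ and $n\ge d$, and let $r_n$ be the dimension spanned by $v_1,\ldots,v_n$. After a Haar-random rotation in $G_n$, the span of the first $d$ vectors is distributed as the span of the images of $d$ independent Gaussian vectors under $x\mapsto\sum_\sigma x_\sigma v_\sigma$. A standard real or complex Gaussian vector lies outside any given proper complex subspace with probability one. The span therefore has dimension $\min(d,r_n)$. The measure on $\alpha$ is invariant, so by Fubini's theorem the same is true without the rotation for almost every $\alpha$.

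For large $n$ we have $r_n=m_a$. The vectors $v_1,\ldots,v_d$ lie in $\Hil_{C,d}^\alpha$, because they are limits of polynomials in $O(A)$ acting on $e[1],\ldots,e[d]$. This proves \eqref{eq:mult}.

Every integer $m$ satisfies
\begin{equation}
 m(m-1)-(4d-2)(m-d)=(m-2d)(m-2d+1)\ge0\;.
\end{equation}
Summing \eqref{eq:mult} against $a^2$ and using \eqref{eq:main}, we arrive at
\begin{equation}
 0\;\le\;Z_\alpha(\tr A^2)-\delta_\alpha(A)-\Tr_{\Hil_{C,d}^\alpha}O(A)^2\;\le\;\frac1{4d-2}\sum_aa^2\,m_a(m_a-1)\;.
 \label{eq:twosided}
\end{equation}

These bounds are sharp. In the Wishart model, $n^{-1}\sum_{\sigma\le n}g_\sigma g_\sigma^\dagger\to1$, so a prescribed worldline contracts indices in $\mathbb C^m$. The circle with two half worldlines acts as the identity on $\Hil_\Delta^\alpha=\mathbb C^m$, and $\Hil_{\Delta,d}^\alpha$ is the span of $g_1,\ldots,g_d$. This attains the lower bound in \eqref{eq:mult}. For $m=2d$ it also attains the right side of \eqref{eq:twosided}. Section~\ref{sec:topological} gives an example that attains the upper bound in \eqref{eq:mult} with $d=1$ and arbitrarily large $m_a$.

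\section{Dimensions of observer Hilbert spaces}
\label{sec:observers}

We now regard $\Delta$ as the cut of an observer's worldline. Section~\ref{sec:circle} computes $\dim\Hil_\Delta^\alpha$ and compares it with the circular worldline. Section~\ref{sec:clones} transfers the result to observers with clones.

\subsection{The circular observer worldline}
\label{sec:circle}

Ref.~\cite{Chen} introduces a bare interval of worldline $I\in\J_{\Delta\otimes\Delta^*}$, which is real and acts as the identity under gluing. For it, \eqref{eq:chen} reads $\dim\Hil_\Delta^\alpha\le Z_\alpha(\bigcirc)$ with $\bigcirc=\tr I$. The interval is not among our sources. Adjoining it to a flavourless sector requires one new number, $z=Z_\alpha(\bigcirc)$. We call $z$ \emph{consistent} if the resulting factorizing functional is reflection positive.

Define a quantity that makes no reference to $I$,
\begin{equation}
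 D_\alpha=\sup_A\frac{|Z_\alpha(\tr A)|^2}{Z_\alpha(A|A)}\;,
 \label{eq:D}
\end{equation}
where $A$ runs over flavourless sources in $\J_{\Delta\otimes\Delta^*}$. We read $0/0$ as $0$, and a positive number divided by $0$ as $\infty$. If $D_\alpha=\infty$, no value of $z$ is consistent. If $D_\alpha<\infty$, we will show that $\mathcal N=0$ in \eqref{eq:twoobs} and that
\begin{equation}
 \dim\Hil_\Delta^\alpha=D_\alpha\;,\qquad \{\text{consistent values of }z\}=D_\alpha+\mathbb Z_{\ge0}\;.
 \label{eq:circle}
\end{equation}

Fix $\bar\alpha$ with $D_\alpha<\infty$, and let $\mathcal K$ be the completion of the flavourless part of $\J_{\Delta\otimes\Delta^*}$. By the Riesz representation theorem, there is $P\in\mathcal K$ with
\begin{equation}
 \ip PA=Z_\alpha(\tr A)\;,\qquad\nrm P^2=D_\alpha\;.
\end{equation}
Since $Z_\alpha(\tr A^\dagger)=Z_\alpha(\tr A)^*$, we have $P^\dagger=P$. For flavourless two-sided $X$ and $Y$,
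\begin{equation}
 \ip{Y}{PX}=\ip{P}{XY^\dagger}=Z_\alpha(\tr XY^\dagger)=\ip YX\;.
\end{equation}
So $PX=X$, and $P^2=P$ by \eqref{eq:submult}.

Now let $T$ be any source, with any flavours, whose cut has a component $\Delta$. Put $\rho=W(TT^\dagger)\in\J_{\Delta\otimes\Delta^*}$. By \eqref{eq:wick},
\begin{equation}
 \E\big[\nrm{T-PT}^2\,\big|\,\bar\alpha\big]=Z_\alpha(\tr\rho)-\ip P\rho=0\;.
\end{equation}
Thus $T=PT$ is a limit of severable sources, which gives $\mathcal N=0$. Taking $T\in\J_\Delta$ gives $O(P)=1$. Finally, $P=P^2$ lies in the product subspace, so \eqref{eq:projection} yields $D_\alpha=\nrm P^2=\Tr O(P)^2=\dim\Hil_\Delta^\alpha$.

Suppose next that $z$ is consistent. Then $Z_\alpha(\tr A)=\ip IA$ and $\nrm I^2=z$. The Cauchy-Schwarz inequality gives $D_\alpha\le z$, so $D_\alpha$ is finite and $P$ is the projection of $I$ onto $\mathcal K$. The difference $Q=I-P$ satisfies $Q=Q^\dagger=Q^2$ and has squared norm $n=z-D_\alpha$. Antisymmetrize $Q^{\otimes k}$ over its $k$ components $\Delta$. The squared norm of the result is
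\begin{equation}
 \frac1{k!}\sum_{\pi\in S_k}\operatorname{sgn}(\pi)\,n^{\#\text{cycles of }\pi}=\frac{n(n-1)\cdots(n-k+1)}{k!}\;,
\end{equation}
as one sees by approximating $Q$ with real sources and using \eqref{eq:submult}. This is non-negative for all $k$ only if $n\in\mathbb Z_{\ge0}$.

It remains to show that all these values occur. Replace every bare interval by a real source $P_j$, with $P_j\to P$. Squared norms of the resulting sources are non-negative. As $j\to\infty$, a closed loop of intervals tends to $D_\alpha$. Intervals inserted along prescribed worldlines drop out, because $P^2=P$ and $\ip PA=Z_\alpha(\tr A)$, and by continuity we may remove them one worldline at a time. Hence $z=D_\alpha$ is consistent.

For $z=D_\alpha+n$, expand every interval as $P+Q$. Let $Q$ be the identity on an auxiliary $\mathbb C^n$, with zero gluing to $P$ and to all half worldlines. Terms in which different components of the cut end on $Q$ are then orthogonal. On each block, the inner product is the tensor product of the one for $z=D_\alpha$ with a Euclidean one, so it is positive. This completes the proof of \eqref{eq:circle}, and it shows that the excess $n$ counts states to which no source couples.

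\subsection{External observer clones}
\label{sec:clones}

Let $S$ be a set of matter flavours with infinite complement. Choose $d$ flavours outside $S$ as the internal states of the observer. A source $J\in\J_\Delta$ with flavours in $S$ gives a clone source $d^{-1/2}\sum_\sigma J[\sigma]\,|\sigma\rangle$, where the sum runs over these $d$ flavours.\footnote{The terms of a clone source thus differ only in the observer's state, as in ref.~\cite{HUZ}.} As explained in ref.~\cite{Chen}, the state it prepares can be identified with
\begin{equation}
 V_\alpha J=\frac1{\sqrt d}\sum_\sigma Z_\alpha(J[\sigma])\,|\sigma\rangle\in\mathbb C^d\;.
\end{equation}
For a linear family $\mathcal F$ of such sources, let $\tilde\Hil_d^\alpha=V_\alpha\mathcal F$, and let $\Hil_{\mathcal F}^\alpha$ be the closure of $\mathcal F$ in $\Hil_\Delta^\alpha$. We will show that
\begin{equation}
 \dim\tilde\Hil_d^\alpha=\min\big(d,\dim\Hil_{\mathcal F}^\alpha\big)\;.
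 \label{eq:clone}
\end{equation}

Condition on $\alpha_S$. Each $J[\sigma]$ has exactly one insertion with a flavour outside $S$. By \eqref{eq:wick} and factorization, every moment of the variables $Z_\alpha(J[\sigma])$ and their conjugates is a sum over pairings of products of second moments. A Gaussian law is determined by its moments. These variables are therefore centred and jointly Gaussian, independent for different $\sigma$, with
\begin{equation}
 \E\big[Z_\alpha(J[\sigma])^*Z_\alpha(J'[\sigma])\,\big|\,\alpha_S\big]=\ip{J}{J'}\;.
 \label{eq:gaussian}
\end{equation}
The same moment without the conjugation vanishes for oriented worldlines and equals $\ip{J^*}{J'}$ for unoriented ones.

Take $J_1,\ldots,J_k\in\mathcal F$ with a Gram matrix of rank $r$. The matrix $Z_\alpha(J_i[\sigma])$ has $d$ independent Gaussian rows, labelled by $\sigma$. By \eqref{eq:gaussian}, a row almost surely annihilates the null combinations of the $J_i$, and it almost surely fails to annihilate any given non-null combination. Each new row thus raises the rank by one until the rank reaches $r$. Letting the $J_i$ exhaust a basis of $\mathcal F$ proves \eqref{eq:clone}.

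Suppose now that $S$ is infinite and that $\mathcal F$ contains all sources with flavours in $S$. By \eqref{eq:stateconv}, it makes no difference whether these may contain prescribed worldlines. The first $k$ flavours of $S$ are related to $1,\ldots,k$ by a permutation, so the subspaces they prepare have identically distributed dimensions. Letting $k\to\infty$, we see that $\dim\Hil_{\mathcal F}^\alpha$ and $\dim\Hil_\Delta^\alpha$ have the same distribution. The first never exceeds the second, so they agree almost surely. Together with \eqref{eq:circle}, this establishes \eqref{eq:intro3}.

We have also identified the random code. The clone encoding is the prescribed worldline encoding followed by a Gaussian random matrix with $d$ rows. Wick's theorem gives its exact error,
\begin{equation}
 \E\Big[\big|\ip{V_\alpha J}{V_\alpha J'}-\ip J{J'}\big|^2\,\Big|\,\alpha_S\Big]=\frac{\nrm J^2\nrm{J'}^2+|\ip{J^*}{J'}|^2}{d}\;,
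\end{equation}
where the second term is omitted for oriented worldlines. The code model of ref.~\cite{HUZ} has an error of this form at leading order. Here it follows from symmetry in every theory satisfying (A1) and (A2).

\section{Discussion}
\label{sec:discussion}

We have used flavour symmetry to turn the bound \eqref{eq:chen} into an equality, and to bound the states lost when only $d$ flavours are available. The key step was that an average over flavours converges to a prescribed worldline within each sector. We close with two applications and some open questions.

\subsection{Application to spatial boundaries}
\label{sec:spatial}

Let $C=\Sigma$ be a spatial boundary. Let $\mathrm{Cyl}^\beta$ be real flavourless Euclidean cylinders of positive rational length $\beta$, whose lengths add under gluing. We write $O(\mathrm{Cyl}^\beta)=e^{-\beta H}$ and $Z_\alpha(\beta)=Z_\alpha(\tr\mathrm{Cyl}^\beta)$. Let $e\in\J_{\Sigma\otimes\Delta^*}$ be a piece of boundary that ends on a brane, so that $K=ee^\dagger$ is the brane propagator.

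Assume that $L(K)$ is injective on $\Hil_{\Sigma\otimes\Sigma^*}^\alpha$. This holds, for instance, if $K$ acts as a nowhere vanishing function of the boundary Hamiltonian, which is its form in the brane model of ref.~\cite{PSSY}. Being self-adjoint, $L(K)$ then has dense range. Every $KT=e(e^\dagger T)$ is severable, so
\begin{equation}
 \Hil_{\Sigma\otimes\Sigma^*}^\alpha=\Hil_\Sigma^\alpha\otimes\Hil_{\Sigma^*}^\alpha\;,\qquad
 Z_\alpha(\beta)=\Tr_{\Hil_\Sigma^\alpha}e^{-\beta H}=\sum_Em_E\,e^{-\beta E}\;.
\end{equation}
On this tensor product $L(K)=O(K)\otimes1$, so $O(K)$ is injective and section~\ref{sec:finite} applies to $A=\mathrm{Cyl}^{\beta/2}$.

The series continues $Z_\alpha(\beta)$ analytically to $\operatorname{Re}\beta>0$, and the plateau of the spectral form factor is
\begin{equation}
 \mathcal P_\alpha(\beta)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T dt\,\big|Z_\alpha(\beta/2+it)\big|^2=\sum_Em_E^2\,e^{-\beta E}\;.
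\end{equation}
Equation \eqref{eq:twosided} then becomes \eqref{eq:intro2}, with the trace taken over $\Hil_{\Sigma,d}^\alpha$. Since $\mathcal P_\alpha(\beta)\le Z_\alpha(\beta/2)^2$, all terms have finite means, and \eqref{eq:intro2} can be averaged over sectors. In any sector whose plateau equals $Z_\alpha(\beta)$, a single flavour of brane saturates the trace bound.

\subsection{Application to the topological model}
\label{sec:topological}

In the sectors \eqref{eq:topological}, $n^{-1}\sum_{\sigma\le n}g_{i\sigma}g_{j\sigma}\to\delta_{ij}$. A prescribed worldline therefore contracts an index $i=1,\ldots,N$, and a circle sets all its indices equal. Sources on the cut $\Delta$ become vectors in $\mathbb C^N$. A circle with two half worldlines is $e^{-S_0}$ times the identity, so $D_\alpha=N$.

Flavourless sources prepare only multiples of $(1,\ldots,1)$. Without matter, the bound of ref.~\cite{Chen} thus reads $1\le N$ for $N\ge1$, and is far from saturated. With one flavour, a circle with $p$ matter insertions prepares a multiple of the vector $(g_{i1}^p)_i$. The $g_{i1}$ are distinct almost surely, so these vectors span $\mathbb C^N$ by the Vandermonde determinant. This is the example promised in section~\ref{sec:finite}.

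By \eqref{eq:clone}, the clone Hilbert space in the presence of matter has dimension exactly $\min(d,N)$. Its ensemble average is
\begin{equation}
 \E\dim\tilde\Hil_d^\alpha=\lambda\Pr(N\le d-2)+d\Pr(N\ge d)\;,\qquad\lambda=\frac{e^{2S_0}}{1-e^{-2S_0}}\;.
\end{equation}
This holds for all $d$ and all $S_0>0$. It refines the estimate $\min(d,e^{2S_0})$ of refs.~\cite{HUZ,Chen}, including in the crossover region $d\approx e^{2S_0}$.

\subsection{Future directions}
\label{sec:future}

Our results for $d$ flavours concern theories that are restrictions of a theory with infinitely many flavours. This is natural for probes. If matter loops contribute, the path integral depends on the number of flavours, and it is then an open question whether such an extension exists.

We have also assumed $\alpha$-sectors throughout. We have not shown that a particular nonperturbative completion of JT gravity with matter satisfies (A2), so we claim no new numerical dimension in that theory.

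Finally, \eqref{eq:circle} lists the values that a circular worldline may take, but it does not supply a bulk integration contour that produces one of them. A proposed contour can be tested against it: in each sector, the answer must be an integer no smaller than any of the ratios in \eqref{eq:D}.

\end{document}
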